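\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\e{\varepsilon}
\def\d{\delta}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\P{\mathcal{P}}
\def\J{\mathcal{J}}
\renewcommand{\phi}{\varphi}
\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}

\begin{document}
\title{Universal Fluctuation Bounds for Return Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quantitative form of the Ornstein--Weiss return time theorem which
holds, with the same constants, for every stationary process on $q$ letters.
With probability at least $1-6e^{-\e k/64}$, the logarithm of the return time
of the initial $n$-word is within $\e n$ of its information for all $n$ outside
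$k$ intervals of the form $[m,q^m)$. We show that i) the exponent has the right
order and ii) on one such interval the return times can follow an arbitrary
nondecreasing profile below Kac's bound. Hence they obey no universal
upcrossing inequality, and we determine the sets of lengths along which they
do. We also treat iii) the Lempel--Ziv compression ratio.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

{\it Return times} give one of the simplest ways of reading the entropy of a
system from a single orbit. Let $\sigma$ be the shift on the space $\Omega$ of
sequences $x=x_0x_1\dots$ over an alphabet of $q\ge2$ letters, and let $\mu$ be
an invariant probability measure. Throughout the paper $\log$ denotes the
logarithm to base $q$. The return time and the information of the initial word
of length $n$ are
\begin{align*}
R_n(x)&\eqdef\min\{d\ge1:\ x_d\dots x_{d+n-1}=x_0\dots x_{n-1}\},\\
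I_n(x)&\eqdef-\log\mu[x_0\dots x_{n-1}].
\end{align*}
If $\mu$ is ergodic with entropy $h$, then almost surely
\[
\frac{I_n}{n}\to h\qquad\hbox{and}\qquad\frac{\log R_n}{n}\to h .
\]
The first statement is the Shannon--McMillan--Breiman theorem. The second is
the theorem of Ornstein and Weiss~\cite{OW}, which completed the work of Wyner
and Ziv~\cite{WZ}. In both cases the convergence can be arbitrarily slow. This
leaves two questions about return times:
\begin{enumerate}
\item Can the number of large oscillations of $\frac1n\log R_n$ be bounded in
probability, independently of $\mu$?
\item Can the set of lengths at which $\log R_n$ and $I_n$ differ by more than
$\e n$ be controlled, independently of $\mu$?
\end{enumerate}
We know of no earlier answer to either question, nor of an explicit statement
of them in print. Three lines of work lead up to them.

The first concerns measures with good mixing or decoupling properties. There
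the fluctuations of $R_n$ are known in detail: they are log-normal
\cite{CGS,Ko}, and there are concentration bounds and large deviation
principles for return and hitting times~\cite{CM,CR}. The constants in these
results depend on the measure.

The second concerns arbitrary stationary processes. Kontoyiannis~\cite{Ko}
showed that, up to logarithmic errors, $\log R_n$ lies between $I_n$ and the
information of the word conditioned on the adjacent half of the sequence.
These two quantities have the same asymptotic rate, but they may remain far
apart for as long as one wishes.

The third is the theory of {\it upcrossing inequalities}. A sequence $(S_n)$
has $k$ upcrossings of $[s,t]$ if there are $n_1<m_1<\dots<n_k<m_k$ with
$S_{n_i}<s$ and $S_{m_i}>t$. Universal bounds for the probability of this event
were obtained for ergodic averages by Bishop~\cite{Bi}, Ivanov~\cite{Iv} and
Kalikow and Weiss~\cite{KW}; see also~\cite{JKRW}. Hochman~\cite{Ho}, whose
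work is the closest to ours, proved bounds which decay exponentially in $k$ for
Kingman's theorem, for $I_n/n$ and for the Kolmogorov complexity per letter.
He uses approximate subadditivity. Return times lack this property, because
$R_n$ depends on a piece of the orbit which is exponentially longer than $n$.

In this paper we answer both questions. The answer to the second is positive,
provided the exceptional set is measured on the right scale. Cut the positive
integers into the {\it windows}
\begin{equation}\label{windows}
W_j\eqdef[a_j,a_{j+1}),\qquad a_0=1,\quad a_{j+1}=q^{a_j},
\end{equation}
and let $K_\e(x)$ be the number of windows containing some $n$ with
$|\log R_n(x)-I_n(x)|>\e n$. We prove in Section~\ref{return} that
\[
\mu(K_\e\ge k)\le 6e^{-\e k/64}
\]
for every invariant measure, ergodic or not. The exponent is optimal up to a
constant factor. Together with the Shannon--McMillan--Breiman theorem, this
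inequality contains the Ornstein--Weiss theorem. It is deduced from an abstract
result, proved in Section~\ref{abstract}, which limits the number of scales on
which a way of encoding an orbit can be substantially improved.

The answer to the first question is negative, even for Markov measures. The
sequence $\log R_n$ is nondecreasing, and by Kac's lemma it rarely exceeds $n$
by much. In Section~\ref{profile} we show that on a range of lengths
$C\log N\le n\le N$ there is no other constraint: every such profile is
realized, approximately and with probability close to one, by a measure whose
words of length $N$ are uniformly distributed. In particular $\frac1n\log R_n$
can make asymptotically as many upcrossings as monotonicity permits, while
$I_n/n$ stays constant. Combining the two answers, we find a necessary and
sufficient condition on a set of lengths for a universal upcrossing inequality
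to hold along it.

The abstract theorem is not specific to return times. In Section~\ref{LZ} we
apply it to the parsings of Lempel and Ziv. Shields~\cite{Sh} proved that no
code has a universal redundancy rate. Nevertheless, the number of windows in
which the pointwise Lempel--Ziv redundancy exceeds $\e$ per letter satisfies
the same bound as $K_\e$. On the other hand, the compression ratio can make of
the order of $\log\log T$ upcrossings before time $T$.

These results also separate two notions of uniform convergence. A uniform bound
on oscillations implies a uniform rate of {\it metastability}, but the converse
fails in general; see~\cite{AGT,KS,NP} for these notions. The convergence of
$(\log R_n-I_n)/n$ to zero is a classical limit theorem which has the second
property (Corollary~\ref{meta}) and not the first.

\section{Gains on separated scales: an abstract theorem}\label{abstract}

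In this section $\sigma$ is any measure preserving transformation of a
probability space $(X,\mu)$. A {\it cost} is a sequence of measurable functions
$\gamma_n:X\to[0,\infty]$, $n\ge1$, with $\gamma_1\le2$. By an interval we mean
a finite interval of nonnegative integers. For an interval $J$ and an integer
$v\ge1$ put
\[
\kappa_v(x,J)\eqdef\min\sum_P\gamma_{|P|}(\sigma^{\min P}x),
\]
where the minimum is over all partitions of $J$ into intervals $P$ of length at
most $v$. This quantity is at most $2|J|$, is nonincreasing in $v$, and is
subadditive when $J$ is cut into subintervals. Moreover
$\kappa_v(x,J+i)=\kappa_v(\sigma^ix,J)$.

Fix $0<\d\le1/4$ and set $j_\d\eqdef\max(15,1/\d)$. With the
windows~\eqref{windows}, define for $j\ge j_\d$
\[
E_j\eqdef\Big\{x:\ \gamma_n(x)\le\kappa_{a_{j-2}}(x,[0,n))-2\d n
\ \hbox{ for some }n\in W_j\Big\}.
\]
Thus $x\in E_j$ when one piece with length in $W_j$ is substantially cheaper
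than all its decompositions into much shorter pieces.

We record some elementary estimates. Let $j\ge j_\d$, $n\in W_j$ and
$\Lambda=\log n$. Then $1/\d\le j\le a_{j-2}\le\log\Lambda$. Since also
$n\ge2^\Lambda$ and $\Lambda\ge a_{14}$, we have
\begin{equation}\label{large}
a_{j-2}\le\log\Lambda,\qquad 20\log\Lambda\le\d\Lambda,\qquad
\Lambda^2+3\Lambda+4\le\d n .
\end{equation}
In particular $q^{-\d n}\le n^{-3}$, so that
\begin{equation}\label{small}
2\sum_{n\in W_j}q^{-\d n}\le\frac1{a_j}\le2^{-j-1}.
\end{equation}

\begin{theorem}\label{thm:abstract}
Let $A_0,A_1,\dots$ be measurable sets such that
$\mu(A_j\setminus E_j)\le2^{-j-1}$ for all $j\ge j_\d$. Then for every real
$k>0$
\[
\mu\big(x:\ x\in A_j\hbox{ for at least $k$ indices }j\big)\le6e^{-\d k/16}.
\]
\end{theorem}

\underline{Remark:} As in~\cite{KW,Ho}, we argue along a single orbit and then
integrate. The use of the maximal function below is the standard duality
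argument for the exponential integrability of the overlap of a Carleson family
of intervals.

\begin{proof}
Let $\J=\{j_1,j_1+3,\dots,j_2\}$ be a finite progression with $j_1\ge j_\d$.
For $\ell>0$ let $Y$ be the set of points which belong to $E_j$ for at least
$\ell$ indices $j\in\J$. The main step is to prove
\begin{equation}\label{claim}
\mu(Y)\le\exp\Big(\frac12-\frac{\d\ell}4\Big).
\end{equation}

Fix $x\in X$, and write $\kappa^j(J)=\kappa_{a_{j+1}}(x,J)$ and $b_j=5a_{j+1}$.
For each $j\in\J$ we select a family $\P_j$ of intervals from left to right.
Take the least $i\ge0$ not yet covered with $\sigma^ix\in E_j$, choose
$n\in W_j$ as in the definition of $E_j$, select $[i,i+n)$, and repeat. The
members of $\P_j$ are disjoint and cover $\{i:\sigma^ix\in E_j\}$. Each of them
satisfies
\begin{equation}\label{gain}
\kappa^j(P)\le\kappa^{j-3}(P)-2\d|P| .
\end{equation}

We now construct functions
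$2\equiv f_{j_1-3}\ge f_{j_1}\ge f_{j_1+3}\ge\dots\ge f_{j_2}\ge0$ on the
nonnegative integers such that, writing $f(J)=\sum_{i\in J}f(i)$,
\begin{equation}\label{major}
\kappa^j(J)\le f_j(J)+b_j\qquad\hbox{for every interval }J.
\end{equation}
For $j=j_1-3$ this is clear. Suppose that it holds for $j-3$, and let
$P\in\P_j$. By~\eqref{large} we have $2b_{j-3}=10a_{j-2}\le\d|P|$.
Hence~\eqref{gain} gives
\begin{equation}\label{room}
0\le\kappa^j(P)+b_{j-3}\le f_{j-3}(P)-\d|P| .
\end{equation}
Define $f_j$ by multiplying $f_{j-3}$ by $1-\d|P|/f_{j-3}(P)$ on each
$P\in\P_j$, and by leaving it unchanged elsewhere. Then
$0\le f_j\le f_{j-3}$, and $f_j(P)$ is the right hand side of~\eqref{room}.

To check~\eqref{major}, cut $J$ into subintervals of three kinds. At most two
of them are intersections of $J$ with members of $\P_j$ not contained in $J$;
on each, $\kappa^j\le2a_{j+1}$. Some number $p\ge0$ of them are members of
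$\P_j$; on each, $\kappa^j\le f_j-b_{j-3}$ by~\eqref{room}. The others are at
most $p+1$ gaps; on each, $\kappa^j\le\kappa^{j-3}\le f_j+b_{j-3}$. By
subadditivity,
\[
\kappa^j(J)\le f_j(J)+4a_{j+1}+b_{j-3}\le f_j(J)+b_j,
\]
which completes the construction.

The differences $g_j\eqdef f_{j-3}-f_j$ therefore satisfy
\begin{equation}\label{carleson}
g_j\ge0,\qquad\sum_{j\in\J}g_j\le2,\qquad g_j(P)=\d|P|\quad(P\in\P_j).
\end{equation}
Let $H\ge1$, $H'=H+a_{j_2+1}$ and $B=\{0\le i<H:\sigma^ix\in Y\}$. Assume that
$B$ is not empty, and put
\[
\beta\eqdef\frac{|B|}{H'},\qquad
M(i)\eqdef\sup_{J\ni i}\frac{|J\cap B|}{|J|}.
\]
Each point of $B$ lies in at least $\ell$ selected intervals, and all selected
intervals meeting $B$ lie in $[0,H')$. By~\eqref{carleson},
\[
\ell|B|\le\sum_{j\in\J}\sum_{P\in\P_j}|P\cap B|
=\frac1\d\sum_{j\in\J}\sum_{P\in\P_j}g_j(P)\frac{|P\cap B|}{|P|}
\le\frac2\d\sum_{i<H'}M(i).
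\]
For $\lambda>0$ the set $\{M>\lambda\}$ is a finite union of intervals in which
$B$ has density greater than $\lambda$. A minimal subcover has multiplicity at
most two, so this set has at most $2|B|/\lambda$ elements. Consequently
\[
\sum_{i<H'}M(i)\le\beta H'+\int_\beta^1\frac{2|B|}\lambda\,d\lambda
=|B|\Big(1+2\ln\frac1\beta\Big).
\]
The last two displays yield $|B|\le H'\exp(\frac12-\frac{\d\ell}4)$, which also
holds when $B$ is empty. Since $\int|B|\,d\mu=H\mu(Y)$, we obtain~\eqref{claim}
by letting $H\to\infty$. Letting $j_2\to\infty$ extends~\eqref{claim} to
infinite progressions.

To conclude we may assume $\d k\ge16$, as otherwise the asserted bound exceeds
one. Then $k\ge64$ and $j_0\eqdef\lfloor k/4\rfloor\ge j_\d$. The union of the
sets $A_j\setminus E_j$, $j\ge j_0$, has measure at most
$2^{-j_0}\le e^{-k/64}\le e^{-\d k/16}$. A point outside this union which lies
in at least $k$ of the sets $A_j$ lies in $E_j$ for at least $3k/4$ indices
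$j\ge j_0$. At least $k/4$ of these are in the same residue class modulo $3$.
By~\eqref{claim} the set of such points has measure at most
$3\sqrt e\,e^{-\d k/16}\le5e^{-\d k/16}$.
\end{proof}

\section{Return times and information}\label{return}

From now on $X=\Omega$, and all measures are shift invariant probability
measures. We call a window {\it $\e$-exceptional} for $x$ if it contains some
$n$ with $|\log R_n(x)-I_n(x)|>\e n$, so that $K_\e(x)$ is the number of
$\e$-exceptional windows.

\begin{theorem}\label{thm:return}
For every $\mu$, every $0<\e\le1$ and every $k>0$,
\[
\mu(K_\e\ge k)\le6e^{-\e k/64}.
\]
\end{theorem}

We shall use three standard facts. The first is Kac's lemma~\cite{Ka}: the
integral of $R_n$ over a cylinder of length $n$ is at most one. Applying
Markov's inequality on each cylinder and summing, as in~\cite{WZ,Ko}, we get
\begin{equation}\label{kac}
\mu(\log R_n>I_n+u)\le q^{-u}\qquad\hbox{and}\qquad
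\mu(\log R_n>n+u)\le q^{-u}.
\end{equation}
The second is Barron's inequality~\cite{Ba}. If $Q\ge0$ is a function on words
of length $n$ with total sum at most one, then
\begin{equation}\label{barron}
\mu\big(I_n>-\log Q(x_0\dots x_{n-1})+u\big)\le q^{-u},
\end{equation}
because the words $w$ concerned satisfy $\mu[w]<q^{-u}Q(w)$. The third is
Kraft's inequality. Suppose that each element of a countable set of
{\it instructions} has a positive integer length and a weight, and that the
weights add up to at most one. Give a list of instructions the product of
their weights. Then the lists of total length $n$ have total weight at most
one, since none of them is a prefix of another.

In this section we work with the cost
\[
\gamma_1\eqdef2,\qquad
\gamma_n\eqdef\begin{cases}
\log R_n+3\log n+4&\hbox{if }R_n\le q^{2n},\\
\infty&\hbox{otherwise}
\end{cases}\qquad(n\ge2).
\]
The next lemma is a version of the coding argument of Ornstein and
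Weiss~\cite{OW}, in which a word is described by pointing to its next
occurrence.

\begin{lemma}\label{lem:code}
For all integers $n,v\ge1$ and all $u>0$,
\[
\mu\big(x:\ I_n(x)>\kappa_v(x,[0,n))+q^{2v}+u\big)\le q^{-u}.
\]
\end{lemma}

\begin{proof}
We use two kinds of instructions. A letter has length $1$ and weight $q^{-2}$.
A pair $(m,d)$ with $2\le m\le v$ and $1\le d\le q^{2m}$ has length $m$ and
weight $q^{-4}m^{-3}d^{-1}$; it prescribes $x_i=x_{i+d}$ at the $m$ sites $i$
which it occupies. The total weight is at most
\[
\frac1q+\frac1{q^4}\sum_{m\ge2}\frac{1+2m\ln q}{m^3}\le1 .
\]
Let $D=q^{2v}$. A list of total length $n$, together with a word
$x_n\dots x_{n+D-1}$, determines successively $x_{n-1},\dots,x_0$. Give this
pair the weight of the list multiplied by $q^{-D}$, and let $Q(w)$ be the total
weight of the pairs which produce $w$. Then $\sum_wQ(w)\le1$. An optimal
partition of $[0,n)$ provides a list of weight $q^{-\kappa_v(x,[0,n))}$, whence
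$-\log Q(x_0\dots x_{n-1})\le\kappa_v(x,[0,n))+D$. Now apply~\eqref{barron}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:return}]
Let $\d=\e/4$, and let $A_j$ be the set of points for which $W_j$ is
$\e$-exceptional. Fix $j\ge j_\d$ and put $v=a_{j-2}$. For $n\in W_j$ we have
$q^{2v}\le(\log n)^2$ by~\eqref{large}. By~\eqref{kac}, Lemma~\ref{lem:code}
and~\eqref{small}, outside a set of measure at most $2^{-j-1}$ we have for all
$n\in W_j$
\[
\log R_n\le I_n+\d n\qquad\hbox{and}\qquad
I_n\le\kappa_v(x,[0,n))+(\log n)^2+\d n .
\]
If such a point belongs to $A_j$, then for some $n\in W_j$
\[
\log R_n<I_n-4\d n\le\kappa_v(x,[0,n))+(\log n)^2-3\d n .
\]
In particular $R_n\le q^{2n}$, and~\eqref{large} gives
$\gamma_n(x)\le\kappa_v(x,[0,n))-2\d n$. Therefore
$\mu(A_j\setminus E_j)\le2^{-j-1}$, and Theorem~\ref{thm:abstract} applies.
\end{proof}

The theorem gives an explicit uniform rate of metastability.

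\begin{corollary}\label{meta}
Let $0<\e\le1$, and let $F:\NN\to\NN$ satisfy $F(n)\ge n$. Put $n_1=1$ and
$n_{i+1}=q^{F(n_i)}$. For every $\mu$ there is $i\le\lceil384/\e^2\rceil$ such
that
\[
\mu\big(|\log R_n-I_n|\le\e n\hbox{ for all }n_i\le n\le F(n_i)\big)\ge1-\e .
\]
\end{corollary}

\begin{proof}
No window meets two of the intervals $[n_i,F(n_i)]$. Hence the measures of the
complementary events add up to at most
$\int K_\e\,d\mu\le\sum_{k\ge1}6e^{-\e k/64}\le384/\e$.
\end{proof}

We have not tried to optimize the constant $64$, but the order of the exponent
cannot be improved.

\begin{proposition}\label{sharp}
For every $0<\e\le1/8$ and every integer $k\ge1$ there is a measure with
$\mu(K_\e\ge k)\ge\frac12e^{-8\e k}$.
\end{proposition}

\begin{proof}
Choose an integer $p\ge1$ with $2\e\le\frac1{p+1}\le4\e$. Let $B_0$ be a long
constant word whose length is a multiple of $p$. Define random words
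\[
C_{i+1}\eqdef B_iF_i\quad(0\le i\le k),\qquad
B_i\eqdef\underbrace{C_iC_i\dots C_i}_{m_i\ \rm times}\quad(1\le i\le k),
\]
where $F_i$ consists of $|B_i|/p$ new independent uniform letters. Put
$n_i=|C_i|$. We take $B_0$ so long, and the multiples $m_i$ of $p$ so large,
that
\[
\log n_i<\e n_i,\qquad n_{i+1}\ge q^{n_i},\qquad
\prod_{i=1}^k\Big(1-\frac2{m_i}\Big)\ge\frac12 .
\]
In particular the $n_i$ lie in different windows. Let $\mu$ be obtained by
concatenating independent copies of $C_{k+1}$ and choosing the origin uniformly
in the first one.

Fix $1\le i\le k$. The sequence is a concatenation of words of the form $B_i$
and $F_l$, $l\ge i$, all of length at least $n_i$. Two adjacent words are never
both of the form $B_i$, and are never copies of the same $F_l$. Consider a
block of $n_i$ consecutive sites, of which $u\ge0$ lie in a word $B_i$. These
$u$ sites carry at least $u-|B_{i-1}|$ different random letters of $F_{i-1}$.
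The other $n_i-u$ sites carry different random letters of words $F_l$ with
$l\ge i$. So the block contains at least $n_i-|B_{i-1}|=n_i/(p+1)$ independent
uniform letters, whatever its position. It follows that $I_{n_i}\ge2\e n_i$
everywhere.

If the origin lies in a word $B_i$, outside its last two periods, then
$R_{n_i}\le n_i$, and the window of $n_i$ is $\e$-exceptional. This happens for
all $1\le i\le k$ simultaneously with probability
\[
\prod_{i=1}^k\frac p{p+1}\Big(1-\frac2{m_i}\Big)\ge\frac12(1-4\e)^k
\ge\frac12e^{-8\e k}.\qedhere
\]
\end{proof}

\section{Return times inside one window}\label{profile}

Theorem~\ref{thm:return} says nothing about the behavior of $R_n$ in an
exceptional window. Here we show that it is essentially arbitrary, and we draw
the consequences for upcrossings.

\subsection{Prescribed growth}
By a {\it Markov measure} we mean the law of a stationary Markov chain of
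finite order all of whose transition probabilities are positive. By a
{\it profile} we mean a nondecreasing function $\phi$ on $[0,\infty)$ with
$0\le\phi(u)\le u$.

\begin{theorem}\label{thm:profile}
For every $0<\e<1$ there is an integer $C=C(\e,q)$ with the following property.
For every integer $N\ge C$ and every profile $\phi$ there is a Markov measure
which gives mass $q^{-N}$ to each word of length $N$, and for which, with
probability at least $1-N^{-5}$,
\begin{equation}\label{eq:profile}
\phi((1-\e)n)<\log R_n\le\phi((1+\e)n)+C\log N
\end{equation}
for all $n$ with $C\log N\le n\le N$.
\end{theorem}

\underline{Remark:} The restrictions on $\phi$ reflect the inequality
$R_n\le R_{n+1}$ and the second bound in~\eqref{kac}. In these examples $I_n=n$
for $n\le N$. The choice $\phi=0$ thus shows that the exceptional intervals in
Theorem~\ref{thm:return} do need to be exponentially long.

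The sequence is made of long rows, numbered in base $q$. Each digit of the row
number influences the row only on a certain set of columns. A word is repeated
when we change a digit whose set of columns it avoids, so the gaps of these
sets determine the return times.

\begin{proof}
Identify the alphabet with $\ZZ/q\ZZ$. Let $r=\lceil4/\e\rceil$ and $M=N^8$.
For $0\le j<3N$ let $\psi(j)$ be the least integer $u\in[1,2N]$ with
$\phi(u)\ge j$, or $2N$ if there is none. For integers $1\le n\le N$ we then
have
\begin{equation}\label{psi}
j\le\phi(n)\ \Rightarrow\ \psi(j)\le n,\qquad
j>\phi((1+\e)n)\ \Rightarrow\ \psi(j)\ge(1+\e)n .
\end{equation}
Call $j$ {\it sparse} if it is a multiple of $4r$. For sparse $j$ let
$\theta_j$ be uniform modulo $\psi(j)$, and put
\[
P_j\eqdef\big\{0\le u<M:\ (u+\theta_j)\bmod\psi(j)<\psi(j)/r\big\}.
\]
For the other $j$ put $P_j\eqdef[0,M)$. Let $J\subset[0,M)$ be an interval of
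length $n\le N$, and let $j$ be sparse. If $\psi(j)\le n$, then
\begin{equation}\label{hit}
|P_j\cap J|\ge\Big\lfloor\frac n{\psi(j)}\Big\rfloor\frac{\psi(j)}r
\ge\frac n{2r}.
\end{equation}
If $\psi(j)\ge(1+\e)n$, then
\begin{equation}\label{miss}
{\mathbb P}(P_j\cap J=\emptyset)\ge1-\frac n{\psi(j)}-\frac1r\ge\frac\e4 .
\end{equation}

Let $\xi(u)$ and $G(j,a,u)$, where $0\le u<M$, $0\le j<3N$ and $0\le a<q$, be
uniform random letters. These letters and the $\theta_j$ are all independent.
Define a random word $Z$ of length $Mq^{3N}$ by
\[
Z(zM+u)\eqdef\xi(u)+\sum_{j:\,u\in P_j}G(j,z_j,u),\qquad 0\le u<M,
\]
where $z=\sum_{j<3N}z_jq^j$ is the expansion of the row number in base $q$. Let
$\nu$ be the invariant measure obtained by concatenating independent copies of
$Z$ and choosing the origin $zM+u_0$ uniformly in the first one. Any $N$
consecutive sites involve different variables $\xi$, so each word of length $N$
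has measure $q^{-N}$.

Fix $n$ with $C\log N\le n\le N$, and put
\[
J=[u_0,u_0+n),\qquad D=q^{\phi((1-\e)n)},\qquad
j_*=\lfloor\phi((1-\e)n)\rfloor .
\]
The probability that $J\not\subset[0,M)$ is at most $N^{-7}$. We condition on a
value of $u_0$ for which $J\subset[0,M)$.

We begin with the upper bound. If $z_j<q-1$ and $P_j\cap J=\emptyset$, then the
rows $z$ and $z+q^j$ agree on $J$, and so $R_n\le Mq^j$. For sparse
$j>\phi((1+\e)n)$ these events are independent, and each has probability at
least $\e/8$ by~\eqref{psi} and~\eqref{miss}. Hence, for a suitable
$C_1=C_1(\e,q)$, with probability at least $1-N^{-7}$ one of them occurs with
$j\le\phi((1+\e)n)+C_1\log N$. All these indices are smaller than $3N$ when $N$
is large. This gives the upper bound in~\eqref{eq:profile} if $C\ge C_1+8$.

For the lower bound we discard two sets of values of $z$. The first consists of
those for which the origin is within $D+N$ of the end of $Z$. The second
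consists of those for which
$(z\bmod q^{j_*+1})+\lfloor D/M\rfloor\ge q^{j_*+1}$. Since $D\le q^N$ and
$D\le q^{j_*+1}$, each set has probability at most $1/M$. Fix one of the
remaining values. For $1\le d\le D$ we estimate the probability that the words
of length $n$ at the origin and at distance $d$ from it coincide.

Suppose first that $M$ does not divide $d$. Given $G$ and the $\theta_j$,
coincidence prescribes the differences $\xi(u+d\bmod M)-\xi(u)$ for $u\in J$.
Since $n\le M/2$, the interval $J$ contains no full orbit of the rotation by
$d$ on $\ZZ/M\ZZ$. The $n$ edges $\{u,u+d\}$ therefore form a union of paths.
So the differences are independent and uniform, and the probability is
$q^{-n}$.

Suppose now that $M$ divides $d$, and let $z'=z+d/M$. The digits of $z$ and
$z'$ of index greater than $j_*$ agree. Given the $\theta_j$, the differences
between the two rows are independent and uniform on the union of the sets $P_j$
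with $z_j\ne z'_j$. If one of these $j$ is not sparse, the probability of
coincidence is again $q^{-n}$. Otherwise it is at most $q^{-n/(2r)}$,
by~\eqref{psi} and~\eqref{hit}. There are at most $q^{1+n/(4r)}$ values of $z'$
of this last kind. Altogether, the probability that $R_n\le D$ is at most
\[
\frac2M+Dq^{-n}+q^{1-n/(4r)}\le\frac2M+q^{-\e n}+q^{1-n/(4r)}\le3N^{-7},
\]
provided $C$ is large enough.

Summing over $n$, the $\nu$-probability that~\eqref{eq:profile} fails for some
$n$ is at most $5N^{-6}\le\frac12N^{-5}$. This event depends on the first $L$
coordinates only, for some $L\ge N$. Mix $\nu$ with the uniform Bernoulli
measure, giving the latter weight $\frac12N^{-5}$. The mixture charges every
cylinder, and the Markov measure of order $L$ with the same marginal on $L+1$
coordinates has the required properties.
\end{proof}

\subsection{Upcrossings}
Fix $0<s<t<1$. For $S\subset\NN$ let $U_S(x)$ be the number of upcrossings of
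$[s,t]$ by the sequence $(\frac1n\log R_n(x))_{n\in S}$. If
$n_1<m_1<\dots<n_k<m_k$ realize $k$ upcrossings, then
$sn_{i+1}>\log R_{n_{i+1}}\ge\log R_{m_i}>tm_i$. Hence
\begin{equation}\label{ratio}
\frac{n_{i+1}}{n_i}>\frac ts,\qquad\frac{m_{i+1}}{m_i}>\frac ts,\qquad
U_{[1,N]}\le1+\frac{\log N}{\log(t/s)} .
\end{equation}
It turns out that this deterministic bound is asymptotically attained.

\begin{theorem}\label{thm:noup}
\begin{enumerate}
\item There are Markov measures $\mu_N$ under which $U_{[1,N]}/\log N$ tends
to $1/\log(t/s)$ in probability as $N\to\infty$.
\item For every sequence $p_k\to0$ there is a mixing measure $\mu$ such that
$\mu(U_\NN\ge k)\ge p_k$ for all large $k$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:lengths}
Let $0<\e<s$ with $t+2\e\le1$, let $C$ be as in Theorem~\ref{thm:profile}, and
let $N\ge C$. Suppose that the integers $n_1<m_1<\dots<n_k<m_k\le N$ satisfy
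\[
\e n_1\ge C\log N,\qquad(1+\e)n_i<(1-\e)m_i,\qquad(t+2\e)m_i<sn_{i+1}.
\]
Then for some Markov measure they realize $k$ upcrossings with probability at
least $1-N^{-5}$.
\end{lemma}

\begin{proof}
Put $m_0=0$ and apply Theorem~\ref{thm:profile} to the profile
\[
\phi(u)=\max\{(t+\e)m_i:\ 0\le i\le k,\ (1-\e)m_i\le u\}.
\]
Then~\eqref{eq:profile} gives $\log R_{m_i}>tm_i$ and
$\log R_{n_i}\le(t+\e)m_{i-1}+\e n_1<sn_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noup}]
For (1), take the lengths in Lemma~\ref{lem:lengths} successively as small as
possible. Then $n_1=O(\log N)$, and as $N\to\infty$ the ratios $n_{i+1}/n_i$
tend uniformly to
\[
\vartheta_\e=\frac{(t+2\e)(1+\e)}{s(1-\e)} .
\]
So $(1+o(1))\log N/\log\vartheta_\e$ pairs fit below $N$. Let $\e$ tend to $0$
sufficiently slowly with $N$, and use~\eqref{ratio} for the upper bound.

For (2), part (1) provides for each $k\ge1$ a measure $\nu_k$ and an event of
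$\nu_k$-measure at least $1/2$ on which $U_\NN\ge k$. The event can be taken to
depend only on the first $L_k$ coordinates, for some $L_k$. A segment of type
$k$ is a sample of $\nu_k$ of length $\ell_k=2L_k$, and a segment of type $0$
is a single letter, $\ell_0=1$. Choose positive numbers $\pi_k$, $k\ge0$, with
sum one and with $\sum_{l\ge k}\pi_l\ge4p_k$ for all large $k$. Concatenate
independent segments, choosing type $k$ with probability proportional to
$\pi_k/\ell_k$.

The current segment and the position in it form an irreducible, aperiodic,
positive recurrent Markov chain. The stationary law $\mu$ of the sequence of
letters is therefore mixing. With probability $\pi_l/2$ the origin lies in the
first half of a segment of type $l\ge1$, and the next $L_l$ letters then have
law $\nu_l$. Hence $\mu(U_\NN\ge k)\ge\frac14\sum_{l\ge k}\pi_l$.
\end{proof}

We can now decide for which sets of lengths there is a universal upcrossing
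inequality. We need the following result.

\begin{theorem}[Hochman~{\cite[Theorem 1.3 and the comment after it]{Ho}}]
\label{thm:hochman}
For $s'<t'$ there are $c>0$ and $0<\rho<1$, depending only on $s'$, $t'$ and
$q$, such that for every $\mu$ and $k$ the sequence $I_n/n$ has $k$ upcrossings
of $[s',t']$ with probability at most $c\rho^k$.
\end{theorem}

For $S\subset\NN$ let $w_j(S)$ be the number of dyadic intervals
$[2^i,2^{i+1})$ which meet $S\cap W_j$.

\begin{theorem}\label{thm:sets}
For $0<s<t<1$ and $S\subset\NN$ the following are equivalent:
\begin{enumerate}
\item $\sup_jw_j(S)<\infty$;
\item there are $c>0$ and $0<\rho<1$ such that $\mu(U_S\ge k)\le c\rho^k$ for
all $\mu$ and $k$;
\item for some $k$, the supremum of $\mu(U_S\ge k)$ over all Markov measures is
less than one.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), let $\e=(t-s)/3$, and suppose that $n_1<m_1<\dots<n_k<m_k$ in $S$
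realize $k$ upcrossings. By~\eqref{ratio} each window contains at most $b$ of
these lengths, where $b\ge1$ depends only on $S$, $s$ and $t$. If
$K_\e<k/(2b)$, then for at least $k/2$ indices $i$ neither $n_i$ nor $m_i$ lies
in an $\e$-exceptional window. These pairs are upcrossings of $[s+\e,t-\e]$ by
$I_n/n$. So (2) follows from Theorems~\ref{thm:return} and~\ref{thm:hochman}.

Clearly (2) implies (3). Suppose finally that (1) fails. Given $k$ and $A>1$,
there are arbitrarily large $j$ for which $S\cap W_j$ contains
$n_1<m_1<\dots<n_k<m_k$ with $n_1\ge Aa_j$ and with all successive ratios at
least $A$. Take $N=a_{j+1}$, so that $\log N=a_j$, and fix an $\e$ allowed in
Lemma~\ref{lem:lengths}. If $A$ is large enough, the lemma gives a Markov
measure with $\mu(U_S\ge k)\ge1-N^{-5}$. Hence (3) fails.
\end{proof}

\underline{Remark:} For instance, there is no universal upcrossing inequality
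along the lengths $2^i$, nor along $2^{2^i}$, nor along any fixed iterate of
the exponential. There is one along the lengths $a_j$.

\section{Lempel--Ziv parsings}\label{LZ}

In this section we prove analogous results for data compression. We use only
the two properties of the Lempel--Ziv algorithms which were singled out
in~\cite{OW}.

\begin{definition}[Lempel--Ziv parsing]
A decomposition of $x_0\dots x_{T-1}$ into consecutive nonempty words
$w_1,\dots,w_c$, called phrases, is a {\em Lempel--Ziv parsing} if:
\begin{enumerate}
\item the phrases $w_1,\dots,w_{c-1}$ are pairwise different;
\item each phrase with its last letter removed is empty, or has an occurrence
in $x$ which starts at an earlier site.
\end{enumerate}
\end{definition}

Both the parsing of~\cite{LZ76} and the incremental parsing of~\cite{LZ78} are
of this kind. To leading order the corresponding codes have length $c\log T$,
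and $c\log T/T\to h$ almost surely when $\mu$ is ergodic~\cite{LZ78,OW}.

Let $K'_\e(x)$ be the number of windows containing some $T$ such that
$|c\log T-I_T(x)|>\e T$ for some Lempel--Ziv parsing of $x_0\dots x_{T-1}$.

\begin{theorem}\label{thm:LZ}
For every $\mu$, every $0<\e\le1$ and every $k>0$,
\[
\mu(K'_\e\ge k)\le6e^{-\e k/64}.
\]
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:abstract} with $\d=\e/4$ and the cost
\[
\gamma_1\eqdef2,\qquad\gamma_n\eqdef I_n+2\log n+1\quad(n\ge2).
\]
Now $\kappa_v(x,J)$ depends only on the word $w$ which $x$ carries on $J$, and
we denote it by $\kappa_v(w)$. Regard each word as an instruction of weight
$q^{-\gamma}$. The total weight is $q^{-1}\sum_{n\ge1}n^{-2}\le1$, so Kraft's
inequality gives
\begin{equation}\label{kraft}
\sum_{|w|=\ell}q^{-\kappa_v(w)}\le1\qquad\hbox{for every }\ell.
\end{equation}

Let $j\ge j_\d$, $v=a_{j-2}$, $T\in W_j$ and $\Lambda=\log T$. Consider a
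Lempel--Ziv parsing with phrases of lengths $\ell_1,\dots,\ell_c$. There are at
most $2\sqrt T$ words of length at most $\Lambda/2$. Hence
\[
c\le\frac{2T}\Lambda+2\sqrt T+1\le\frac{3T}\Lambda .
\]
The logarithm is concave, and $y\log(T/y)$ increases on $(0,T/e]$. Therefore
\begin{equation}\label{concave}
\sum_{i=1}^c\log\ell_i\le c\log\frac Tc,\qquad
y\log\frac Ty\le\frac{3T\log\Lambda}\Lambda\quad(0<y\le c).
\end{equation}

We first bound $I_T$ from above. Describe a phrase by its length $\ell$, the
starting site in $[0,T)$ of the earlier occurrence (any site if $\ell=1$), and
its last letter. Give this instruction the weight $(2\ell^2qT)^{-1}$. The total
weight is at most one, and a list of total length $T$ determines at most one
word. Let $Q(w)$ be the total weight of the lists which determine $w$.
By~\eqref{concave} and~\eqref{large},
\[
-\log Q(x_0\dots x_{T-1})\le c\Lambda+2c+2\sum_i\log\ell_i
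\le c\Lambda+\frac{12T\log\Lambda}\Lambda\le c\Lambda+\d T .
\]
By~\eqref{barron} and~\eqref{small}, outside a set of measure at most
$2^{-j-1}$ we thus have
\begin{equation}\label{LZlower}
I_T\le c\log T+2\d T
\end{equation}
for all $T\in W_j$ and all Lempel--Ziv parsings.

Next we show that for every $x$
\begin{equation}\label{ziv}
c\log T\le\kappa_v(x,[0,T))+\d T .
\end{equation}
This is a form of Ziv's inequality (see~\cite{CT}). We may assume $c\ge2$. In
an optimal partition of $[0,T)$, split into single sites every piece which
straddles a boundary between phrases. This shows that
\[
\sum_{i=1}^c\kappa_v(w_i)\le\kappa_v(x,[0,T))+2vc .
\]
Since $w_1,\dots,w_{c-1}$ are different, \eqref{kraft} gives
$\sum_{i<c}q^{-\kappa_v(w_i)}/(2\ell_i^2)\le1$. By the inequality between the
arithmetic and geometric means,
\[
(c-1)\log(c-1)\le\sum_{i<c}\big(\kappa_v(w_i)+2\log\ell_i+1\big).
\]
Add $\Lambda+(c-1)\log\frac T{c-1}$ to both sides, and use~\eqref{concave}
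and~\eqref{large}. We obtain
\[
c\Lambda-\kappa_v(x,[0,T))\le\Lambda+\frac{3T}\Lambda(2v+1+3\log\Lambda)
\le\frac{20T\log\Lambda}\Lambda\le\d T,
\]
which is~\eqref{ziv}.

Let $A_j$ be the set of points for which $W_j$ is counted in $K'_\e$. If
$x\in A_j$ satisfies~\eqref{LZlower}, then $I_T<c\log T-4\d T$ for some
$T\in W_j$ and some parsing. By~\eqref{large} and~\eqref{ziv},
\[
\gamma_T(x)\le I_T(x)+\d T\le\kappa_v(x,[0,T))-2\d T,
\]
so $x\in E_j$. Thus $\mu(A_j\setminus E_j)\le2^{-j-1}$, as required.
\end{proof}

To produce oscillations we express the number of phrases through return times.

\begin{lemma}\label{lem:transfer}
For every Lempel--Ziv parsing of $x_0\dots x_{T-1}$ and all integers
$n,D\ge1$,
\begin{align*}
T&\le nc+\#\{i<T:\ R_n(\sigma^ix)\le T\},\\
c&\le\frac Tn+n\Big(D+\#\{i<T:\ R_n(\sigma^ix)>D\}\Big)+1 .
\end{align*}
\end{lemma}

\begin{proof}
In a phrase of length $\ell>n$, the words of length $n$ starting at the first
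$\ell-n$ sites have occurred before. There are at least $T-nc$ such sites in
all. Sending each of them to the preceding occurrence of its word is an
injection into $\{i<T:R_n(\sigma^ix)\le T\}$. This proves the first inequality.

For the second, consider the different words of length $n$ which start at sites
smaller than $T$. The last such site $i$ of each word satisfies $i\ge T-D$ or
$R_n(\sigma^ix)>D$. So their number is bounded by the expression in
parentheses. Every phrase of length at most $n$ is a prefix of one of these
words, and all phrases but the last are different. Finally, there are at most
$T/n$ longer phrases.
\end{proof}

For each $T$ choose any Lempel--Ziv parsing of $x_0\dots x_{T-1}$, and denote
its compression ratio by $\varrho_T\eqdef c\log T/T$.

\begin{theorem}\label{thm:LZosc}
For $0<s<t<1$ there is $\alpha>0$ with the following property. For every large
$N$ there is a Markov measure for which, with probability at least $1-1/N$, the
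sequence $(\varrho_T)_{T\le q^N}$ has at least $\alpha\log N$ upcrossings of
$[s,t]$.
\end{theorem}

\begin{proof}
Let $\e=(1-t)/2$, let $C$ be as in Theorem~\ref{thm:profile}, and let $A$ be an
integer with $A>4(C+5)/s$. Put
\[
m_i=A^{2i}\lceil\log N\rceil\quad(i\ge0),\qquad n_i=Am_{i-1}\quad(i\ge1).
\]
Let $k$ be the largest index with $m_k\le N$. Then $k\ge\alpha\log N$ for large
$N$, with $\alpha=1/(3\log A)$. Let $\phi(u)$ be the largest of the numbers $0$
and $(1-\e)m_i$ which does not exceed $u$, and let $\mu$ be given by
Theorem~\ref{thm:profile}.

Denote by $B$ the set where~\eqref{eq:profile} fails for some $n$ in
$[C\log N,N]$, so that $\mu(B)\le N^{-5}$. By the maximal ergodic theorem, with
probability at least $1-1/N$,
\begin{equation}\label{maximal}
\#\{l<T:\ \sigma^lx\in B\}\le N^{-4}T\qquad\hbox{for all }T.
\end{equation}
Fix such a point $x$ and an index $1\le i\le k$.

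Let $T_i=q^{\lfloor(1-\e)m_i\rfloor}$. Outside $B$ we have $R_{m_i}>T_i$. The
first inequality of Lemma~\ref{lem:transfer} and~\eqref{maximal} give, for
large $N$,
\[
\varrho_{T_i}\ge(1-N^{-4})\frac{\lfloor(1-\e)m_i\rfloor}{m_i}>t .
\]

Let $T'_i=q^{(C+5)m_{i-1}}$ and $D=q^{(C+1)m_{i-1}}$, so that
$D\le N^{-4}T'_i$. Since $\phi((1+\e)n_i)\le m_{i-1}$, outside $B$ we have
$R_{n_i}\le D$. The second inequality of Lemma~\ref{lem:transfer}
and~\eqref{maximal} give, at time $T'_i$,
\[
c\le\frac{T'_i}{n_i}+\frac{2T'_i}{N^3}+1\le\frac{2T'_i}{n_i},
\qquad\hbox{whence}\qquad\varrho_{T'_i}\le\frac{2(C+5)}A<s .
\]
As $T'_1<T_1<\dots<T'_k<T_k\le q^N$, these times realize $k$ upcrossings.
\end{proof}

\end{document}
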